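\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newenvironment{pf}{\noindent{\it Proof:}\quad}{\hfill Q.E.D.\par\medskip}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Efficient fundamental cycles of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An efficient fundamental cycle of a finite-volume hyperbolic manifold is a limit of fundamental cycles whose norms tend to the simplicial volume. The rigidity theorems of Jungreis, Kuessner and Frigerio--Grammatica--Martelli for these limits require dimension at least three. We treat the remaining dimension and determine all efficient fundamental cycles of every closed or cusped hyperbolic surface. They are

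a) exactly the positive measures on ideal triangles which have the right total mass and whose boundary vanishes as a distribution, and

b) exactly the limits of ideal triangulations of finite covers.

\noindent In dimension three, we show that Kuessner's strict inequality for the foliated Gromov norm fails in the commensurability class of the Gieseking manifold.
\end{abstract}

\section{Introduction}

The simplicial volume of a compact, connected, oriented $n$-manifold $M$ counts the simplices, with real weights, that are needed to represent its fundamental class:
$$\|M\|=\inf\Big\{\sum|a_i| : \sum a_i\sigma_i\text{ represents }[M,\partial M]\Big\}.$$
Suppose that the interior of $M$, which we also call $M$, is a complete hyperbolic manifold $\Gamma\backslash\HH^n$ of finite volume. Gromov and Thurston \cite{gro,thu} proved that $\|M\|=\Vol(M)/V_n$, where $V_n$ is the volume of a regular ideal simplex. The infimum is not attained. After straightening, a minimizing sequence subconverges to a measure on the space of regular ideal simplices, and such limits are called \emph{efficient fundamental cycles}. The smearing construction gives one of them, a multiple of Haar measure. The problem is to find all of them.

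For $n\ge3$, Jungreis \cite{jun} showed that smearing is the only one if $M$ is closed. Kuessner \cite[Theorem 4.5]{kue} extended this, up to a scalar factor, to cusped manifolds other than the so-called Gieseking-like 3-manifolds. Frigerio, Grammatica and Martelli \cite{fgm} determined the factor. They also proved that uniqueness fails precisely for manifolds commensurable with the Gieseking manifold, where regular ideal triangulations of finite covers give further efficient cycles.

These theorems rest on the fact that, for $n\ge3$, a facet of a regular ideal simplex belongs to just two regular ideal simplices. The cycle condition then becomes invariance under a reflection group. For $n=2$ there is no such group, because every ideal triangle is regular. Surfaces are known to have many efficient cycles (\cite[p.~647]{jun}, see also \cite{fgm}), but to our knowledge these have not been described. We give two descriptions.

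\medskip\noindent{\bf Surfaces.}
Let $X$ be the space of $\Gamma$-orbits of ideal triangles. A \emph{virtual triangulation} $T$ of $M$ is an ideal triangulation of a connected cover of some finite degree $d$. If $M$ is closed, its edges spiral towards closed geodesics. Giving weight $1/d$ to each triangle of $T$ defines a measure $\mu_T$ on $X$.

\medskip\noindent{\bf Theorem \ref{main}:} {\em Let $M=\Gamma\backslash\HH^2$ be an oriented hyperbolic surface of finite area, closed or cusped. The following conditions on $\mu$ are equivalent.
\begin{itemize}
\item[(a)] $\mu$ is an efficient fundamental cycle of $M$.
\item[(b)] $\mu$ is a positive measure on $X$ of mass $\|M\|=2|\chi(M)|$, and
$$\int_X\sum_{\gamma\in\Gamma}\big(\varphi(\gamma x,\gamma y)+\varphi(\gamma y,\gamma z)+\varphi(\gamma z,\gamma x)\big)\,d\mu(x,y,z)=0$$
for every antisymmetric Lipschitz function $\varphi$ on $S^1\times S^1$ which vanishes near the diagonal. Here $x,y,z$ are in counterclockwise order.
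\item[(c)] $\mu$ is a weak-* limit of measures $\mu_{T_j}$, with $T_j$ virtual triangulations.
\end{itemize}}

No convex combinations are needed in (c). Thus every almost minimal fundamental cycle of a surface is close to a triangulation of a single connected finite cover. The equations in (b) do not require the sides of the triangles to match in pairs: for instance, the complementary triangles of any maximal geodesic lamination on a closed surface satisfy them. We do not estimate the rate of approximation in (c).

The main tool is to cut off the three spikes of each triangle at independent random distances with a memoryless distribution. This shortens all triangles, moves most of them very little, and preserves the cycle condition.

Several other ingredients have predecessors. Testing a boundary against Lipschitz functions on the space of geodesics is in the spirit of Bonahon's H\"older distributions \cite{bon}, and the cocycles in (b) are relatives of those of Brooks \cite{bro} and Barge--Ghys \cite{bg}. The retraction used for closed surfaces comes from the proof of additivity of simplicial volume \cite{gro,bbf}. Kahn and Markovi\'c \cite{km} build covers of closed surfaces from evenly distributed pairs of pants, which is closely related to (c) for Haar measure. A related passage from approximate covers to genuine ones is the flexible stability theorem of \cite{llm}.

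\medskip\noindent{\bf Foliated Gromov norm.}
For a lamination $\mathcal F$, the norm $\|M\|_{\mathcal F}$ is defined like $\|M\|$, using only simplices transverse to $\mathcal F$ \cite{cal}. Kuessner \cite[Theorem 7.5]{kue} obtained $\|M\|_{\mathcal F}>\|M\|$ when $n\ge 3$, $M$ is not Gieseking-like, and $\mathcal F$ is asymptotically separated, meaning that some lifted leaf has a half-space on each side. Virtual triangulations show that the hypothesis on $M$ cannot be dropped.

\medskip\noindent{\bf Theorem \ref{lam}:} {\em Every hyperbolic 3-manifold commensurable with the Gieseking manifold has a finite cover $N$ containing a closed embedded totally geodesic surface $F$ with $\|N\|_F=\|N\|$.}

\medskip
Section 2 fixes the definitions. Section 3 proves (c)$\Rightarrow$(b)$\Rightarrow$(a), and Section 4 proves (a)$\Rightarrow$(c). Section 5 contains the proof of Theorem \ref{lam} and depends only on Section 2. We use the ball model of $\HH^n$, with origin $o$. The \emph{centre} of a triangle is the centre of its inscribed circle.

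\section{Preliminaries}

\subsection{Oriented chains}

For a set $V$, let $C_k(V)$ be the real vector space spanned by the alternating symbols $[v_0,\dots,v_k]$, with its usual boundary operator and $\ell^1$-norm. We allow finitely supported probability measures as entries and expand multilinearly. The result has norm at most $1$.

Let $e$ be a cycle, of total mass zero if its degree is zero. Inserting $v$ as first entry gives the \emph{cone} $v*e$, which satisfies $\partial(v*e)=e$ and $\|v*e\|\le\|e\|$. The same holds for summable cycles.

If $\Gamma$ acts on $V$, we write $C_k(V)_\Gamma$ for the coinvariants. In all our examples the group is torsion-free and the stabilizers of distinct points intersect trivially. It therefore acts freely on simplices of positive dimension, and the orbits form a basis of $C_k(V)_\Gamma$ for $k\ge1$. Chains are finite unless we call them summable.

\subsection{Limits of fundamental cycles}

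Choose an equivariant family of disjoint horoballs $B_p$ at the parabolic fixed points $p$ of $\Gamma$. Let $B_p(t)$ be $B_p$ shrunk by the distance $t$, and let $M_t\subset M$ be the compact complement of the images of these horoballs. If $M$ is closed, then $M_t=M$.

A \emph{$t$-cycle} is a chain $c\in C_n(\HH^n)_\Gamma$ such that each simplex of $\partial c$ has all its vertices in one horoball $B_p(t)$. Replace each oriented simplex by the alternating average of the straight singular simplices with the same vertices. This turns $c$ into a relative cycle of the same norm, representing a multiple $\deg c$ of the fundamental class. In particular $\|c\|\ge|\deg c|\,\|M\|$.

Let $\cS$ be the locally compact metrizable space of $\Gamma$-orbits of unordered simplices with vertices in $\overline{\HH^n}$ which are not flat, that is, not contained in a hyperplane. We orient them positively. Let $X\subset\cS$ be the closed subset of regular ideal simplices. Every chain can be written as $c=c^+-c^-+c^0$, where $c^\pm$ are nonnegative combinations of disjoint sets of elements of $\cS$, and $c^0$ consists of flat simplices. We regard $c$ as the signed measure $c^+-c^-$ on $\cS$. Convergence of measures means weak-* convergence, tested on $C_c(\cS)$.

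\begin{df}
An efficient fundamental cycle is the limit of a sequence of $t_k$-cycles $c_k$ of degree one with $t_k\to\infty$ and $\|c_k\|\to\|M\|$.
\end{df}

This is the notion of \cite{kue,fgm}. There the simplices are ordered and the measures are alternating, which carries the same information.

For $\sigma\in\cS$ let $\vol_s(\sigma)$ be the volume of the part of $\sigma$ outside the horoballs $B_p(s)$. If $c$ is a $t$-cycle and $t\ge s$, then
\begin{equation}\label{degree}
\int\vol_s\,dc=\deg c\cdot\Vol(M_s).
\end{equation}
We will often use the following elementary fact. If $c_k\to\mu$, where $\mu$ is positive of mass $\|M\|$, and $\limsup\|c_k\|\le\|M\|$, then $\|c_k^-\|+\|c_k^0\|\to0$ and the measures $c_k^+$ are tight.

The next lemma is proved in \cite{fgm} for $n\ge3$, by the same method.

\begin{lem}\label{mass}
For $n=2$, every efficient fundamental cycle is a positive measure on $X$ of mass $\|M\|$.
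\end{lem}
\begin{pf}
Write $c_k=\sum a_\sigma\sigma$, and put $\vol_s=0$ on flat triangles. By (\ref{degree}),
$$\sum\big(\pi|a_\sigma|-a_\sigma\vol_s(\sigma)\big)=\pi\|c_k\|-\Vol(M_s)\longrightarrow\Vol(M\setminus M_s).$$
All summands are nonnegative, and the limit is small for large $s$. Hence $\|c_k^-\|+\|c_k^0\|\to0$, and for each $\eta>0$ the weight of the triangles of area less than $\pi-\eta$ tends to zero.

A triangle of area at least $\pi/2$ contains a disc of some universal radius $\rho\le 1$ about its centre. If the centre lies outside $M_{s+1}$, the corresponding summand is at least $|a_\sigma|$ times the area of this disc. The triangles of area at least $\pi/2$ with centre in $M_{s+1}$ form a compact subset of $\cS$. Thus no mass escapes, and the limit is carried by the triangles of area $\pi$.
\end{pf}

\begin{lem}\label{crit}
Let $n\ge2$, and let $\mu$ be a positive measure on $X$ of mass $\|M\|$. Suppose that $c_k$ are $t_k$-cycles with $t_k\to\infty$, $c_k\to\mu$ and $\limsup\|c_k\|\le\|M\|$. Then $\deg c_k\to1$. In particular, $\mu$ is an efficient fundamental cycle.
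\end{lem}
\begin{pf}
The norm bound gives $\limsup\deg c_k\le1$. The function $\vol_s$ is bounded, nonnegative and lower semicontinuous, and $\|c_k^-\|\to0$. So (\ref{degree}) gives
$$\liminf\deg c_k\cdot\Vol(M_s)\ge\int\vol_s\,d\mu.$$
As $s\to\infty$, the right side tends to $V_n\|M\|=\Vol(M)$.
\end{pf}

\subsection{Virtual triangulations}

From here until Section 5 we assume $n=2$.

\begin{df}
A virtual triangulation $T$ of $M$ consists of a connected cover $M'$ of finite degree $d$, together with
\begin{itemize}
\item an ideal triangulation of $M'$, if $M$ has cusps;
\item finitely many disjoint simple closed geodesics in $M'$ and an ideal triangulation of their complement whose edges spiral towards them, if $M$ is closed.
\end{itemize}
We put $\mu_T=\frac1d\sum_{\tau\in T}\delta_\tau$, where each triangle is projected to $X$.
\end{df}

See \cite{thu,ceg} for spiralling triangulations. Comparing areas shows that $\mu_T$ has mass $\|M\|$.

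\section{The cycle equations}

\subsection{Test functions}

\begin{df}
A test function is an antisymmetric Lipschitz function $\varphi:S^1\times S^1\to\R$ which vanishes near the diagonal. For an ideal triangle $\sigma$ with counterclockwise vertices $x,y,z$, put
$$\delta\varphi(\sigma)=\varphi(x,y)+\varphi(y,z)+\varphi(z,x),\qquad
\varphi^\Gamma(\sigma)=\sum_{\gamma\in\Gamma}\delta\varphi(\gamma\sigma).$$
A finite measure $\mu$ on $X$ satisfies the cycle equations if $\int\varphi^\Gamma d\mu=0$ for every test function $\varphi$.
\end{df}

\begin{lem}\label{sum}
The series defining $\varphi^\Gamma$ converges absolutely, and $\varphi^\Gamma$ is bounded and continuous on $X$.
\end{lem}
\begin{pf}
All geodesics in the support of $\varphi$ meet a fixed ball about $o$. So if $\delta\varphi(\gamma\sigma)\ne0$, then $\gamma^{-1}o$ lies within a bounded distance of one of the three rays from the centre $m$ of $\sigma$ to its vertices. The orbit $\Gamma o$ is uniformly discrete. Hence the number of such $\gamma$ with $j\le d(m,\gamma^{-1}o)<j+1$ is bounded independently of $j$ and $\sigma$.

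If $\gamma^{-1}o$ is near the ray to $x$, then $\gamma y$ and $\gamma z$ are $O(e^{-j})$ apart on $S^1$. Therefore
$$|\delta\varphi(\gamma\sigma)|\le|\varphi(\gamma x,\gamma y)-\varphi(\gamma x,\gamma z)|+|\varphi(\gamma y,\gamma z)|=O(e^{-j}).$$
The series is thus uniformly bounded and converges locally uniformly.
\end{pf}

\begin{lem}\label{cb}
Every limit of measures $\mu_{T_j}$ has mass $\|M\|$ and satisfies the cycle equations.
\end{lem}
\begin{pf}
The inscribed discs of the triangles of $T$ have disjoint interiors and radius less than $1$. So the $\mu_T$-mass of the triangles with centre outside $M_{s+1}$ is $O(\Vol(M\setminus M_s))$, uniformly in $T$. The measures $\mu_T$ are therefore tight, and by Lemma \ref{sum} it suffices to check the equations for $\mu_T$.

Let $\widetilde T$ be the lift of $T$ to $\HH^2$, and let $\Gamma'$ be the group of the cover. Then
$$\int\varphi^\Gamma d\mu_T=\frac1d\sum_{\gamma\in\Gamma/\Gamma'}\ \sum_{\sigma\in\gamma\widetilde T}\delta\varphi(\sigma).$$
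In each inner sum every edge occurs twice, with opposite orientations. Only edges meeting a fixed closed ball contribute. If $M$ has cusps, there are finitely many of them, and the sum vanishes.

If $M$ is closed, finitely many lifts $\ell$ of the closed geodesics of $T$ meet the ball. Apart from finitely many edges, those meeting the ball belong to sequences converging to these lines, one sequence on each side of each $\ell$. Consecutive edges of a sequence bound a triangle. Truncate these sequences. The corresponding partial sum telescopes to the sum of the values of $\varphi$ on the last edges. In the limit, the two sides of $\ell$ contribute the values of $\varphi$ on the two orientations of $\ell$, and these cancel.
\end{pf}

\subsection{From solutions to fundamental cycles}

\begin{prop}\label{ba}
A positive measure $\mu$ on $X$ of mass $\|M\|$ which satisfies the cycle equations is an efficient fundamental cycle.
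\end{prop}
\begin{pf}
We first construct summable cycles close to $\mu$, and then approximate them by finite ones.

\smallskip\noindent\emph{Step 1: smoothing the vertices.}
Choose a locally finite $\Gamma$-invariant set $V\subset\HH^2$ and an equivariant Borel retraction $\kappa:\HH^2\to V$ which moves points by at most $1$. Let $\theta(x)$ be the image under $\kappa$ of normalized area on $B(x,1)$. This is a finitely supported probability measure on $V\cap \overline{B}(x,2)$, and $\|\theta(x)-\theta(y)\|\le C\,d(x,y)$. Put
$$\langle x_0,\dots,x_k\rangle=[\theta(x_0),\dots,\theta(x_k)]\in C_k(V).$$
This chain is Lipschitz in each variable.

\smallskip\noindent\emph{Step 2: the chain of a geodesic.}
Fix $0<\lambda<1$. For a unit speed geodesic $g$ from $x\in S^1$ to $y\in S^1$, define the formal sum of edges
$$Q(x,y)=\iint_{a<b}\lambda^2e^{-\lambda(b-a)}\langle g(a),g(b)\rangle\,da\,db.$$
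It does not depend on the parametrization of $g$ and is equivariant. Let $\varphi_e(x,y)$ be the coefficient of an edge $e$. It involves only those $a,b$ for which $g(a)$ and $g(b)$ lie within distance $2$ of a vertex of $e$. Hence $\varphi_e$ is Lipschitz and vanishes near the diagonal. Reversing $g$ changes its sign, so $\varphi_e$ is a test function.

The coefficients of the edges at a vertex $v$ are summable. The coefficient of $v$ in $\partial Q(x,y)$ is
$$\lambda\int\theta(g(b))(v)\,db-\lambda\int\theta(g(a))(v)\,da=0.$$

\smallskip\noindent\emph{Step 3: the chain of a triangle.}
Let $\sigma$ have counterclockwise vertices $x_0,x_1,x_2$ and centre $m$. Indices are taken modulo $3$. Let $\rho_{ij}(s)$, $s\ge0$, be the unit speed ray in the side $x_ix_j$ which starts on the inscribed circle and tends to $x_i$. Then
\begin{equation}\label{spike}
d\big(\rho_{i,i-1}(s),\rho_{i,i+1}(s)\big)\le Ce^{-s}.
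\end{equation}
Split each integral $Q(x_i,x_{i+1})$ according to the positions of $g(a)$ and $g(b)$ relative to the inscribed circle. The sum $\delta Q(\sigma)=\sum_iQ(x_i,x_{i+1})$ becomes
\begin{align*}
&\sum_i\iint_{s,u>0}\lambda^2e^{-\lambda(s+u)}\langle\rho_{i,i+1}(s),\rho_{i+1,i}(u)\rangle\,ds\,du\\
+&\sum_i\iint_{0<s<u}\lambda^2e^{-\lambda(u-s)}\Big(\langle\rho_{i,i-1}(s),\rho_{i,i-1}(u)\rangle-\langle\rho_{i,i+1}(s),\rho_{i,i+1}(u)\rangle\Big)ds\,du.
\end{align*}
By (\ref{spike}), the bracket in the second line has norm $O(e^{-s})$. That line is therefore a summable chain of norm $O(\lambda)$. Again by (\ref{spike}), the first line differs by a chain of norm $O(\lambda)$ from the boundary of
$$Y(\sigma)=\iiint_{s_i>0}\lambda^3e^{-\lambda(s_0+s_1+s_2)}\langle\rho_{01}(s_0),\rho_{12}(s_1),\rho_{20}(s_2)\rangle\,ds_0\,ds_1\,ds_2.$$
Thus $\delta Q(\sigma)-\partial Y(\sigma)$ is a summable cycle of norm $O(\lambda)$. Put
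$$z(\sigma)=Y(\sigma)+\theta(m)*\big(\delta Q(\sigma)-\partial Y(\sigma)\big).$$
This chain depends equivariantly and measurably on $\sigma$. It satisfies $\partial z(\sigma)=\delta Q(\sigma)$ and $\|z(\sigma)\|\le1+O(\lambda)$. All the integrals above remain convergent when each simplex is weighted by the largest distance of its vertices from $m$. The resulting bound depends on $\lambda$ but not on $\sigma$.

\smallskip\noindent\emph{Step 4: integration.}
Let $z_\lambda=\int_Xz(\sigma)\,d\mu(\sigma)$, an element of the $\ell^1$-completion of $C_2(V)_\Gamma$. The coefficient of the orbit of $e$ in $\partial z_\lambda$ is $\int\varphi_e^\Gamma d\mu=0$. So $z_\lambda=\sum a_\tau\tau$ is a summable cycle, with
\begin{equation}\label{moment}
\|z_\lambda\|\le\|M\|+O(\lambda),\qquad\sum|a_\tau|\operatorname{diam}\tau<\infty.
\end{equation}
As $\lambda\to0$, the variables $s_i$ in $Y(\sigma)$ tend to infinity in probability. Hence $z(\sigma)\to\delta_\sigma$, and $z_\lambda\to\mu$ by dominated convergence.

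\smallskip\noindent\emph{Step 5: finite cycles.}
We claim that, for every $t$, the chain $z_\lambda$ lies in the norm closure of the $t$-cycles with vertices in $V$. By the Hahn--Banach theorem, it suffices to show that $\omega(z_\lambda)=0$ for every bounded functional $\omega$ which vanishes on these $t$-cycles.

By linear algebra, $\omega=q\circ\partial$ on finite chains, where $q$ is an invariant antisymmetric function on $V\times V$ which vanishes on pairs lying in one horoball $B_p(t)$. The pairs at distance at most $3$ which do not lie in one such horoball form finitely many orbits. So $q$ is bounded on pairs at distance at most $3$. Any $u,v\in V$ are joined by at most $1+d(u,v)$ steps of this size, and $q\circ\partial$ is bounded. Consequently
$$|q(u,v)|\le C\big(1+d(u,v)\big).$$
By (\ref{moment}), we may rearrange the sum $\omega(z_\lambda)=\sum a_\tau q(\partial\tau)$ to obtain $q(\partial z_\lambda)=0$. This proves the claim.

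Now choose a $k$-cycle $c_k$ with $\|c_k-z_{1/k}\|\le1/k$, and apply Lemma \ref{crit}.
\end{pf}

\section{Approximation by triangulations}

We will move the vertices of a minimizing sequence to the circle. This gives cycles of ideal triangles whose negative parts have small norm. A negative triangle can be removed at a cost proportional to the number of edges of a fixed triangulation that its sides cross, but that number is uncontrolled. We therefore begin by shortening all triangles, using a combinatorial version of Step 3 above.

\subsection{Shortening triangles}

In this subsection and the next, $\Sigma$ is a connected oriented hyperbolic surface with fundamental group $\Pi$. It is either cusped of finite area, or compact with nonempty geodesic boundary. In the first case, let $P\subset S^1$ be the set of parabolic fixed points. In the second, let $P$ consist of one endpoint of each boundary line of $\widetilde\Sigma$, chosen equivariantly. As a cyclically ordered $\Pi$-set, $P$ is in both cases the set of parabolic points for a cusped metric on the interior of $\Sigma$.

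Fix an ideal triangulation $T_0$ of the interior of $\Sigma$ with vertices in $P$. Its lift is a contractible simplicial complex $K$ with vertex set $P$, dual to a trivalent tree. Let $[T_0]\in C_2(K)_\Pi$ be the sum of the positively oriented triangles of $T_0$.

\begin{lem}\label{hom}
The inclusion $C_*(K)_\Pi\to C_*(P)_\Pi$ induces an isomorphism in homology. In particular, every $2$-cycle in $C_*(P)_\Pi$ is homologous to a multiple of $[T_0]$.
\end{lem}
\begin{pf}
Both $K$ and the full simplex on $P$ are contractible, and they have the same vertices. So $C_*(P)/C_*(K)$ is an acyclic complex of free $\R\Pi$-modules, bounded below. Its coinvariants are therefore acyclic. The $2$-cycles of $C_*(K)_\Pi$ are the multiples of $[T_0]$, since $\Sigma$ is connected.
\end{pf}

For an oriented edge $w=(a,b)$ of $K$, let $I(w)=[a,b)$ be the \emph{half-open} counterclockwise arc, and put $p(w)=a\in I(w)$. The two orientations of an edge give complementary arcs. The arcs containing a given $x\in P$ determine an end of the dual tree. Distinct points give distinct ends, because in the cusped model the neighbours of $x$ in $K$ accumulate at $x$ from both sides.

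A triangle $\sigma=[x,y,z]$ with vertices in $P$ thus determines an infinite tripod in the tree. Its leg towards $x$ consists of the oriented edges $w$ with $x\in I(w)$ and $y,z\notin I(w)$. List them as $w^x_1,w^x_2,\dots$, with decreasing arcs. For $0<\lambda<1$ define
$$A_\lambda[x,y,z]=\sum_{i,j,k\ge1}\lambda^3(1-\lambda)^{i+j+k-3}\,\big[p(w^x_i),p(w^y_j),p(w^z_k)\big].$$
This expression is alternating and equivariant.

For an edge $e$ with vertices in $P$, let $\ell(e)$ be one plus the number of edges of $K$ that cross $e$. For a triangle, let $\ell$ be the sum of these numbers over its sides. Write $|\cdot|_\ell$ for the $\ell^1$-norm with weights $\ell$.

\begin{lem}\label{short}
(i) $A_\lambda\sigma$ is a convex combination of triangles with the same orientation as $\sigma$, and $|A_\lambda\sigma|_\ell\le6/\lambda$.

(ii) $A_\lambda\tau=\tau$ for every triangle $\tau$ of $K$.

(iii) If $c\in C_2(P)_\Pi$ is a cycle, then $A_\lambda c$ is a summable cycle.
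\end{lem}
\begin{pf}
(i) The arcs $I(w_i^x)$, $I(w_j^y)$, $I(w_k^z)$ are disjoint, and each contains both an old vertex and its replacement. So the cyclic order is preserved. The edge $[p(w_i^x),p(w_j^y)]$ lies in a polygon made of $i+j-1$ triangles of $K$, so its weight is at most $i+j$. Each index has mean $1/\lambda$.

(ii) If $\tau=[x,y,z]$ is counterclockwise, then $I(w_1^x)=[x,y)$. Every half-open subarc containing $x$ begins at $x$. Hence $p(w_i^x)=x$ for all $i$, and likewise for $y$ and $z$.

(iii) For oriented edges $w,w'$ with disjoint arcs, let $n(w,w')$ be the number of edges strictly between them in the dual tree, and put
$$\psi_{w,w'}(x,y)=1_{I(w)}(x)1_{I(w')}(y)-1_{I(w)}(y)1_{I(w')}(x).$$
The coboundary $\delta\psi_{w,w'}(x,y,z)$ vanishes unless one point lies in $I(w)$, one in $I(w')$, and one in neither. That happens exactly when $w$ and $w'$ lie on different legs of the tripod. The value is $1$ if $x\in I(w)$, $y\in I(w')$ and $z$ lies in neither. Since $n(w_i^x,w_j^y)=i+j-2$, we obtain the absolutely convergent expansion
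$$\partial A_\lambda\sigma=\frac12\sum_{(w,w')}\lambda^2(1-\lambda)^{n(w,w')}\,\delta\psi_{w,w'}(\sigma)\,[p(w),p(w')].$$
Each coefficient is a coboundary as a function of $\sigma$, so $\partial A_\lambda\partial=0$ on $3$-chains. By Lemma \ref{hom}, $c=a[T_0]+\partial c'$. Using (ii), we get $\partial A_\lambda c=a\,\partial[T_0]=0$.
\end{pf}

\subsection{Positive cycles}

Call a chain \emph{positive} if it is a nonnegative combination of counterclockwise triangles.

\begin{lem}\label{pos}
There is a constant $C$, depending only on $T_0$, with the following property. For every cycle $c\in C_2(P)_\Pi$, every $\lambda\in(0,1)$ and every $\eta>0$, there is a finite positive cycle $z$ with
$$\|z-A_\lambda c\|\le C\big(\|c^-\|/\lambda+\eta\big).$$
\end{lem}
\begin{pf}
Truncate $A_\lambda c^+$ to a finite positive chain $y$ with $|A_\lambda c^+-y|_\ell\le\eta$. Put $\beta=6\|c^-\|/\lambda+\eta$. By Lemma \ref{short}, both $\|y-A_\lambda c\|$ and $|\partial y|_\ell$ are at most $\beta$. Orient the edges so that $\partial y=\sum b_ee$ with all $b_e>0$.

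An edge $e$ not in $K$ is a diagonal of the polygon formed by the $\ell(e)$ triangles of $K$ that it crosses. Triangulate the part of this polygon to the right of $e$. This gives a positive chain $D(e)$ of norm at most $\ell(e)$ such that $e+\partial D(e)$ is a sum of at most $\ell(e)$ edges of $K$. Put $D(e)=0$ for $e\in K$.

The chain $y'=y+\sum b_eD(e)$ is positive, and $\|y'-y\|\le\beta$. Its boundary lies in $C_1(K)_\Pi$ and has norm at most $\beta$. By Lemma \ref{hom}, $\partial y'=\partial u$ for some $u\in C_2(K)_\Pi$. This complex is finite-dimensional, so we can choose $u$ with $\|u\|\le C'\beta$, where $C'$ depends only on $T_0$. Take $z=y'-u+\|u\|\,[T_0]$.
\end{pf}

For an ideal triangulation $T$ of a finite cover of $\Sigma$, with vertices in $P$, let $[T]\in C_2(P)_\Pi$ be the projected sum of its positively oriented triangles.

\begin{lem}\label{cover}
If $z\ne0$ is a finite positive cycle in $C_2(P)_\Pi$, then $z/\|z\|$ is a norm limit of chains $[T]/\|[T]\|$, with $T$ an ideal triangulation of a connected finite cover of $\Sigma$.
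\end{lem}
\begin{pf}
The statement is combinatorial, so we may use a cusped metric. The positive cycles with support in that of $z$ form a rational polyhedral cone. After approximating and scaling, we may assume that $z$ has integer coefficients.

Take as many copies of each triangle as its coefficient prescribes. Since $\partial z=0$, their sides can be paired by elements of $\Pi$, with paired triangles lying on opposite sides. The glued surface maps to $\Sigma$ by a local isometry. The horocycles bounding an equivariant family of horoballs match along all gluings, so the surface is complete. It is thus a finite cover, possibly disconnected. Lifting its components to a common connected cover $\Sigma'$, we find triangulations $T_1,\dots,T_r$ of $\Sigma'$ with
$$\frac z{\|z\|}=\sum_ja_j\frac{[T_j]}{\|[T_j]\|},\qquad a_j>0,\quad\sum a_j=1.$$

Choose a nonseparating edge of $T_1$. Cut $\Sigma'$ along it and join $N$ copies cyclically, obtaining a connected cover. Divide the copies into $r$ consecutive runs, the $j$-th of length $a_jN+O(1)$. In the $j$-th run, keep those lifts of triangles of $T_j$ which lie entirely in that run. The cutting edge meets each edge of $T_j$ in finitely many points or coincides with it. Hence each triangle of $T_j$ has $a_jN+O(1)$ lifts that are kept.

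The kept triangles have disjoint interiors, so they extend to an ideal triangulation $T$ of the cyclic cover. By comparison of areas, only $O(1)$ triangles are added. Thus $[T]/\|[T]\|$ is within $O(1/N)$ of $z/\|z\|$.
\end{pf}

\subsection{Moving vertices to the circle}

We return to $M$. Let $L\subset S^1$ be the set of parabolic fixed points if $M$ has cusps. If $M$ is closed, let $L$ be the orbit of a fixed point of a nontrivial element of $\Gamma$. In both cases $L$ is dense.

\begin{lem}\label{circle}
If $\mu$ is an efficient fundamental cycle, there are cycles $c_k\in C_2(L)_\Gamma$ with $c_k\to\mu$ and $\|c_k\|\to\|M\|$. In particular, $\|c_k^-\|\to0$ and the $c_k^+$ are tight.
\end{lem}
\begin{pf}
Let $b_k$ be $t_k$-cycles defining $\mu$. We assign, equivariantly, a finitely supported probability measure $\nu_k(x)$ on $L$ to each $x\in\HH^2$. For $x\in B_p(t_k)$ take the Dirac mass at $p$. Otherwise take a measure which differs by at most $1/k$, on every arc, from the normalized visual measure at $x$.

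Replace each vertex $x$ of $b_k$ by $\nu_k(x)$. This operation commutes with $\partial$, does not increase norms, and annihilates edges lying in one horoball $B_p(t_k)$. So it gives a cycle $c_k$ with $\|c_k\|\le\|b_k\|$.

If $x_k\to\xi\in S^1$, then $\nu_k(x_k)\to\delta_\xi$. Indeed, the visual measures converge to $\delta_\xi$, and the Euclidean diameters of the horoballs $B_p(t_k)$ tend uniformly to zero. Hence, if triangles $\sigma_k$ converge to an ideal triangle $\sigma$, their replacements converge to $\delta_\sigma$. By Lemma \ref{mass}, the $b_k$ converge without loss of mass to a positive measure on $X$. It follows that $c_k\to\mu$, and then $\|c_k\|\to\|M\|$.
\end{pf}

\subsection{The classification}

\begin{thm}\label{main}
Let $M$ be an oriented hyperbolic surface of finite area, closed or cusped. The following conditions on $\mu$ are equivalent.
\begin{itemize}
\item[(a)] $\mu$ is an efficient fundamental cycle.
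\item[(b)] $\mu$ is a positive measure on $X$ of mass $\|M\|$ which satisfies the cycle equations.
\item[(c)] $\mu$ is a limit of measures $\mu_{T_j}$, with $T_j$ virtual triangulations of $M$.
\end{itemize}
\end{thm}
\begin{pf}
Lemma \ref{cb} gives (c)$\Rightarrow$(b), and Proposition \ref{ba} gives (b)$\Rightarrow$(a). Assume (a). Fix $\epsilon>0$ and a finite family of functions $f$ on $X$ with $|f|\le1$, consisting of the constant $1$ and of elements of $C_c(X)$. We will find $T$ with $\int f\,d\mu_T=\int f\,d\mu+O(\epsilon)$ for all of them. The constants in $O(\epsilon)$ will depend only on $\|M\|$.

Let $\sigma$ be an ideal triangle with centre $m$. A geodesic which misses $B(m,R)$ cuts off an arc of visual size $O(e^{-R})$ from $m$. Call such an arc \emph{short}. Fix $R$ so large that a closed short arc contains at most one vertex of $\sigma$, and that moving the vertices within closed short arcs changes each $f(\sigma)$ by at most $\epsilon$ and moves the centre by at most $1$. One value of $R$ works for all $\sigma$.

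Suppose that $\sigma$ has its vertices in $P$ and that at most $N$ edges of $K$ meet $B(m,R)$. In the definition of $A_\lambda\sigma$, any given edge is chosen with probability at most $\lambda$. If a chosen edge $w$ misses the ball, then $I(w)$ is short, since it contains only one vertex of $\sigma$. Therefore
\begin{equation}\label{close}
\Big|\int f\,d(A_\lambda\sigma)-f(\sigma)\Big|\le\epsilon+2N\lambda.
\end{equation}

\noindent\emph{Cusped surfaces.}
Take $\Sigma=M$, so that $P=L$, and let $c_k$ be as in Lemma \ref{circle}. For large $k$, all but $\epsilon$ of the mass of $c_k$ is on triangles centred over a fixed compact subset of $M$. Since $K$ is locally finite in $\HH^2$, one number $N\ge 1$ works for all these triangles. Choose $\lambda$ with $N\lambda\le\epsilon$. Then choose $k$ so large that $C\|c_k^-\|/\lambda\le\epsilon$, with $C$ from Lemma \ref{pos}, and that $|\int f\,dc_k-\int f\,d\mu|\le\epsilon$.

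By (\ref{close}) and Lemma \ref{pos}, there is a finite positive cycle $z$ with $\int f\,dz=\int f\,d\mu+O(\epsilon)$. For $f=1$ this says $\|z\|=\|M\|+O(\epsilon)$. Lemma \ref{cover} now provides $T$.

\smallskip\noindent\emph{Closed surfaces.}
Choose a nonseparating simple closed geodesic in $M$. Let $\widehat M=\widehat\Gamma\backslash\HH^2$ be the associated cyclic cover of degree $d$, and let $\alpha$ be one of the $d$ lifts of the geodesic. Lifting a minimizing sequence shows that the lift $\hat\mu$ of $\mu$ is an efficient fundamental cycle of $\widehat M$. It is invariant under deck transformations. So the $\hat\mu$-mass of the triangles centred within distance $R+2$ of $\alpha$ is bounded independently of $d$. Fix $d$ so large that this mass is less than $\epsilon d$.

Orient $\alpha$, and let $L$ be the set of forward endpoints of its lifts to $\HH^2$. Apply Lemma \ref{circle} to obtain cycles $c_k\in C_2(L)_{\widehat\Gamma}$ converging to $\hat\mu$. Let $\Sigma$ be $\widehat M$ cut along $\alpha$.

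The lifts of $\alpha$ divide $\HH^2$ into regions $\Omega$. These form one $\widehat\Gamma$-orbit, and each is a copy of $\widetilde\Sigma$. Let $P_\Omega\subset L$ be the set of forward endpoints of the boundary lines of $\Omega$. The closed arcs which these lines cut off from $\Omega$ are disjoint and cover $L$. Collapsing each arc to the forward endpoint of its line defines a weakly order-preserving map $r_\Omega:L\to P_\Omega$. On edges and triangles, put $r=\bigoplus_\Omega(r_\Omega)_*$.

For an edge, the only nonzero terms come from the finitely many regions between the two lifts of $\alpha$ that end at its vertices. For a triangle, at most one term is nonzero. To see this, separate two given regions by a lift of $\alpha$. Two vertices of the triangle lie in the same closed arc determined by that lift, and they are identified by the map belonging to the region on the other side.

Since $r$ is equivariant and commutes with $\partial$, it sends $c_k$ to a cycle
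$$c_k'\in\Big(\bigoplus_\Omega C_2(P_\Omega)\Big)_{\widehat\Gamma}=C_2(P)_\Pi,$$
with $\|c_k'\|\le\|c_k\|$ and $\|(c'_k)^-\|\le\|c_k^-\|$.

Suppose that the centre of $\sigma$ lies in $\Omega$, at distance more than $R+2$ from $\partial\Omega$. Then all the collapsed arcs are short. So $r\sigma$ is a single triangle, $|f(r\sigma)-f(\sigma)|\le\epsilon$, and the centre of $r\sigma$ is at distance at least $R+1$ from $\partial\Omega$. The complex $K$ is locally finite in the interior of $\widetilde\Sigma$, and $\Sigma$ is compact. Hence one number $N$ works in (\ref{close}) for all such triangles $r\sigma$. For large $k$, the other triangles have mass at most $\epsilon d$ in $c_k$.

Now choose $\lambda$, and then $k$, as in the cusped case. Projecting measures to $X$, we obtain a finite positive cycle $z\in C_2(P)_\Pi$ with
$$\frac1d\int f\,dz=\int f\,d\mu+O(\epsilon).$$
Lemma \ref{cover} gives a triangulation of a connected finite cover $\Sigma'$ of $\Sigma$ whose normalized chain is as close to $z/\|z\|$ as we wish.

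It remains to close up this cover. Lifting the triangulation does not change its normalized chain, so we may assume that $\pi_1\Sigma'$ is characteristic in $\Pi$. Some homeomorphism of $\Sigma$ exchanges its two boundary components. Hence all boundary components of $\Sigma'$ have the same covering degree, and equally many lie over each side of $\alpha$. Gluing them in pairs gives a connected finite cover of $\widehat M$, and thus the required virtual triangulation of $M$.
\end{pf}

\noindent{\em Examples.}
(1) On a closed surface, every maximal geodesic lamination is a Hausdorff limit of maximal laminations with finitely many leaves \cite[\S I.4.2]{ceg}. The complementary triangles converge along such a sequence. By (c), the sum of the Dirac masses at the complementary triangles of any maximal lamination is an efficient fundamental cycle. If the lamination has no isolated leaf, no two of these triangles share a side.

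(2) Let $h$ be a smooth, compactly supported signed density on the space of $\Gamma$-orbits of counterclockwise quadruples $(x_0,x_1,x_2,x_3)$ in $S^1$. Integrating $\partial[x_0,x_1,x_2,x_3]$ against $h$ gives a smooth, compactly supported signed density on $X$. It has total mass zero and satisfies the cycle equations, since $\delta\delta\varphi=0$. By (b), adding a small multiple of it to the smearing cycle gives an efficient fundamental cycle. By (c), this measure is a limit of triangulations of finite covers.

\section{Geodesic surfaces and the foliated Gromov norm}

In this section $n=3$. A singular simplex is transverse to an embedded surface $F$ if some homeomorphism of the standard simplex carries the preimage of $F$ to a union of level sets of an affine function (\cite{cal}, \cite[Definition 7.1]{kue}). For the simplices constructed below, the preimage is either empty or a single level set of an affine function.

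It is proved in \cite{fgm} that a regular ideal triangulation defines an efficient fundamental cycle. We need control of every simplex in the approximating cycles, and obtain it by Gromov's method of averaging over amenable groups \cite{gro}.

\begin{lem}\label{diffuse}
Let $N=\Gamma\backslash\HH^3$ be triangulated by regular ideal tetrahedra, and let $K$ be the lifted triangulation. There are $t_k$-cycles $c_k$ of degree one, with $t_k\to\infty$ and $\|c_k\|\to\|N\|$, such that each lifted simplex of $c_k$ has its vertices in $\bigcup_{p\in\tau}B_p(t_k)$ for some tetrahedron $\tau$ of $K$.
\end{lem}
\begin{pf}
Fix $t$ and $\eta>0$. Choose equivariantly an orbit $V_p\subset B_p(t)$ of each cusp group $\Gamma_p\cong\mathbb Z^2$. For each simplex $\tau$ of $K$ of positive dimension and each vertex $p$ of $\tau$, choose a finitely supported probability measure $\nu_{\tau,p}$ on $V_p$. We require equivariance, and $\|\nu_{\tau,p}-\nu_{\tau',p}\|\le\eta$ whenever $\tau'$ is a face of $\tau$. Uniform measures on translates of a large box in $\mathbb Z^2$ have these properties, because $\Gamma$ acts freely on the pairs $(\tau,p)$ with finitely many orbits. For $\tau=[p_0,\dots,p_j]$ put $\nu_\tau=[\nu_{\tau,p_0},\dots,\nu_{\tau,p_j}]$.

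We define equivariant chains $\Psi\tau$ with vertices in $\bigcup_{p\in\tau}V_p$. For edges, put $\Psi\tau=\nu_\tau$. For triangles and then for tetrahedra, we arrange that $\|\Psi\tau-\nu_\tau\|=O(\eta)$ and that $\partial\Psi\tau-\Psi\partial\tau$ lies in $\bigoplus_pC_*(V_p)$.

To do so, consider $e=\Psi\partial\tau-\partial\nu_\tau$, which has norm $O(\eta)$. Its boundary $\partial\Psi\partial\tau$ is a sum of cycles in the complexes $C_*(V_p)$, $p\in\tau$. When $\tau$ is a triangle, each of these is a difference of two probability measures. Coning within each $V_p$ gives a chain $e'\in\bigoplus_pC_*(V_p)$ of norm $O(\eta)$ with $\partial e'=\partial e$. Put $\Psi\tau=\nu_\tau+v*(e-e')$, for any $v\in\bigcup_{p\in\tau}V_p$. Make these choices on orbit representatives and extend equivariantly.

The sum of the $\Psi\tau$ over the positively oriented tetrahedra of $N$ is a $t$-cycle of norm at most $\|N\|+O(\eta)$. As $t\to\infty$ and $\eta\to0$, it converges to the sum of the Dirac masses at these tetrahedra. By Lemma \ref{crit} the degrees tend to $1$, and we divide by them.
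\end{pf}

\begin{thm}\label{lam}
Every hyperbolic 3-manifold commensurable with the Gieseking manifold has a finite cover $N$ containing a closed embedded totally geodesic surface $F$ with $\|N\|_F=\|N\|$.
\end{thm}
\begin{pf}
After passing to a finite cover, we may assume that our manifold $\Gamma\backslash\HH^3$ covers the figure-eight knot complement. It then has a regular ideal triangulation \cite{thu}, which lifts to a triangulation $K$ of $\HH^3$.

We use two known facts. First, $\Gamma$ is commensurable with a Bianchi group, so there is a plane $H$ whose stabilizer $\Gamma_H$ acts cocompactly on it \cite[\S9.6]{mr}. Second, $\Gamma_H$ is an intersection of subgroups of finite index in $\Gamma$ (\cite{lon}, \cite[\S5.3]{mr}).

The closed tetrahedra of $K$ which meet $H$ form finitely many $\Gamma_H$-orbits. Let $\tau_1,\dots,\tau_r$ represent them, and let $\Phi$ be the finite set of elements of $\Gamma$ which take some $\tau_j$ to some $\tau_i$. Choose a subgroup $\Gamma'\supset\Gamma_H$ of finite index with $\Gamma'\cap\Phi\subset\Gamma_H$.

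Suppose that a tetrahedron meets both $H$ and $\gamma H$, where $\gamma\in\Gamma'$. Then it equals both $h\tau_i$ and $\gamma h'\tau_j$ for some $h,h'\in\Gamma_H$ and some $i,j$. So $h^{-1}\gamma h'\in\Gamma'\cap\Phi$, and $\gamma\in\Gamma_H$. Thus each tetrahedron meets at most one $\Gamma'$-translate of $H$. In particular, $F=\Gamma_H\backslash H$ embeds in $N=\Gamma'\backslash\HH^3$.

Choose $s$ such that $F$ lies in the interior of $N_s$, and take the cycles $c_k$ of Lemma \ref{diffuse}, with $t_k\ge s$. Consider a lifted straight simplex of $c_k$ and its associated tetrahedron $\tau$. A lift of $F$ which meets the simplex separates two of its vertices. It then separates the horoballs containing them, and so meets an edge of $\tau$. Hence at most one lift of $F$ meets the simplex.

Parametrize straight simplices by projecting affine simplices radially to the hyperboloid model. The preimage of a plane is then the zero set of an affine function, so all simplices of $c_k$ are transverse to $F$. Finally, retract the cusps of $N$ onto $\partial N_s$. This does not change preimages of $F$, and it turns $c_k$ into a relative fundamental cycle of $(N_s,\partial N_s)$. Therefore $\|N\|_F\le\lim\|c_k\|=\|N\|$. The reverse inequality holds by definition.
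\end{pf}

The lifts of $F$ are planes, so $F$ is asymptotically separated and is not a virtual fiber. Hence both \cite[Theorem 7.5]{kue} and the characterization of virtual fibers deduced from it there become false if the hypothesis on Gieseking-like manifolds is omitted.

\end{document}
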